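\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remi}[thm]{Reminder}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Brun}{\operatorname{Br_{un}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Symp}{Sp}
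\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Kernels of alternating and Lie type]{The Grunwald problem for extensions with kernels of alternating and Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $E$ over a number field verifies (BM) if the Brauer--Manin obstruction controls weak approximation on $\SL_n/E$. We prove that $E$ verifies (BM) if and only if $E/N$ does, for every normal subgroup $N$ whose composition factors are among $\PSL_2(\F_7)$, $\PSp_4(\F_3)$, $\Symp_6(\F_2)$ and the simple groups $\fA_n$ with $n\neq6$. This extends a theorem of Boughattas and Neftin and solves the tame Grunwald problem for new families of non-solvable groups. The main step is to show that every twisted form of $\PSL_2(\F_7)$, over every field of characteristic zero, has a faithful representation with rational quotient.
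\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and $G$ a finite group. A Grunwald problem prescribes, at each place $v$ of a finite set $S$, a Galois extension of $k_v$ whose group embeds in $G$. A solution is a Galois extension of $k$ with group $G$ having these completions. One expects a solution to exist when no place of $S$ divides $|G|$; this is the \emph{tame approximation} property of \cite{DLAN}.

For a finite algebraic $k$-group $G\subset\SL_{n,k}$, put $X=\SL_{n,k}/G$. We say that $G$ \emph{verifies (WA)} if $X(k)$ is dense in $X(k_\Omega)=\prod_vX(k_v)$, and that it \emph{verifies (BM)} if $X(k)$ is dense in the Brauer--Manin set $X(k_\Omega)^{\Brun(X)}$. Suppose that $G$ is constant. Then (WA) implies that all Grunwald problems for $G$ are solvable \cite{Har,DLAN}, and (BM) implies tame approximation \cite[Corollary~6.3]{LA1}. Conjecturally, every finite $k$-group verifies (BM).

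After work of Borovoi \cite{Bor}, Harari \cite{Har} and Harpaz--Wittenberg \cite{HW}, Demeio \cite{Dem} has proved (BM) for all solvable groups. For non-solvable groups the results come from Noether's problem, which was solved by Maeda for $\fA_5$ \cite{Mae}, by Mestre for $\PSL_2(\F_7)$ \cite{Mes}, and recently by Scavia, Tschinkel and Zhang for all $\fA_n$ \cite{STZ}. It is not known in general whether (BM) is stable under extensions. Boughattas and Neftin \cite[Theorem~1.1]{BN} proved that it passes from a quotient $E/N$ to $E$ when $N(\overline k)$ is a direct product of copies of $\fA_5$ and of groups $\fS_n$ with $n\neq2,6$.

We extend their theorem to a larger class of kernels. Let $\LL$ be the list consisting of the simple groups
\begin{equation}\label{simple}
\fA_n\ \ (n\geq5,\ n\neq6),\qquad \PSL_2(\F_7),\qquad \PSp_4(\F_3),\qquad \Symp_6(\F_2),
\end{equation}
together with $\fS_n$ ($n\geq3$, $n\neq6$), $\PGL_2(\F_7)$ and the Weyl group $W(E_6)$. Call a finite group \emph{admissible} if it has a series of characteristic subgroups whose successive quotients are direct products of members of $\LL$. The kernels of \cite{BN} are admissible. So is every group whose composition factors all appear in \eqref{simple}, because a characteristically simple group is a power of a simple group.

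\begin{thm}\label{main}
Let $k$ be a field of characteristic zero and let
\[
1\longrightarrow N\longrightarrow E\longrightarrow Q\longrightarrow1
\]
be an exact sequence of finite algebraic $k$-groups with $N(\overline k)$ admissible.
\begin{enumerate}
\item If $k$ is a number field, then $E$ verifies (BM) if and only if $Q$ does. The same holds for (WA).
\item The variety $\SL_n/E$ is retract $k$-rational if and only if $\SL_n/Q$ is.
\end{enumerate}
\end{thm}

For constant groups, (2) says that $E$ has a generic polynomial over $k$ exactly when $Q$ has one \cite[Chapter~5]{JLY}. Since finite solvable $k$-groups verify (BM) by \cite[Theorem~1.1]{Dem}, part (1) has the following consequence.

\begin{cor}\label{grunwald}
Let $k$ be a number field and $E$ a finite group having an admissible normal subgroup with solvable quotient. Then $E$ verifies (BM) and has tame approximation over $k$. If $E$ is itself admissible, every Grunwald problem for $E$ over $k$ is solvable.
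\end{cor}

The dévissage is that of \cite{BN}: one maps $\SL_n/E$ to $\SL_n/Q$, up to stable birational equivalence, and studies the fibres. These involve twisted forms of the kernel, so Noether's problem for the constant groups in $\LL$ is not enough. For example, take $E=\PSL_2(\F_7)\rtimes Q$ with $Q$ acting through an outer involution. The fibres then involve outer forms of $\PSL_2(\F_7)$ attached to a varying quadratic extension. We therefore prove:

\begin{thm}\label{forms}
Let $K$ be a field of characteristic zero and $G$ a $K$-form of a member of $\LL$. Then $\SL_{n,K}/G$ is retract $K$-rational. If $G$ is a form of $\PSL_2(\F_7)$, then $G$ has a faithful representation of dimension $6$ whose quotient is $K$-rational.
\end{thm}

For $\fA_n$ this follows at once from the coordinates constructed in \cite{STZ}. For $\Symp_6(\F_2)$ it is a standard consequence of Chevalley's theorem, and for $\PSp_4(\F_3)$ we derive it from the classical invariant theory of cubic surfaces. These cases occupy Section~\ref{secweyl}. The main work is in Section~\ref{secklein}, on $\PSL_2(\F_7)$. There we let the group act on the sum of Klein's representation and its dual, and we construct independent generators of the field of invariants which are permuted by an outer automorphism. Theorem~\ref{main} is deduced in Section~\ref{secappl}.

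\subsubsection*{Remaining cases}
One would like Theorem~\ref{main} to hold for all kernels without abelian composition factors, and for all symmetric groups. We do not prove this. In particular $\fA_6$ and $\fS_6$ remain excluded, since we cannot treat the forms defined by the exceptional automorphism of $\fS_6$. The kernel $\fS_2$ remains excluded as well.

\section{Preliminaries}

\subsection{Notation}
All fields have characteristic zero. A \emph{$K$-form} of a finite group $H$ is a finite algebraic $K$-group $G$ with $G(\overline K)\simeq H$. The twist of an object $Y$ by a Galois cocycle $\sigma$ is written ${}_\sigma Y$.

\subsection{Local-global principles and rationality}
An integral $K$-variety $X$ is \emph{retract rational} if some rational map $\PP^d_K\dashrightarrow X$ has a rational section. Its rational points are then Zariski dense. If moreover $X$ is smooth and $K$ is a number field, $X$ satisfies weak approximation.

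Retract rationality, (WA) and (BM) are stable birational invariants of smooth unirational varieties. By the no-name lemma, the stable birational class of $\SL_n/G$ depends only on the finite $K$-group $G$ (see \cite[\S2.3]{BN} for these facts). We call $G$ \emph{retract rational} when $\SL_n/G$ is.

\subsection{Torsors and twisting}
Let a finite $K$-group $G$ act faithfully on a geometrically integral quasi-projective variety $Y$. The action is \emph{strongly versal} if there is an equivariant dominant rational map $V\dashrightarrow Y$ from a linear representation $V$ of $G$.

\begin{fact}[{\cite[Proposition~4.2]{Mer}, see also \cite[\S2.3]{BN}}]\label{versal}
If $G$ has a strongly versal action with $K$-rational quotient, then $G$ is retract rational.
\end{fact}

The next lemma treats all forms of a group at once. It abstracts the twisting argument used for $\fA_5$ in \cite[\S5]{BN}. Its hypothesis is a versal analogue of Matzat's GAR condition \cite[Chapter~IV]{MM}.

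\begin{lem}\label{criterion}
Let $H$ be a finite $\Q$-group with trivial centre, viewed as a normal subgroup of its automorphism group scheme $A$. Suppose that $A$ has a strongly versal action on a $\Q$-variety $Y$, and that $\Q(Y/H)=\Q(t_1,\dots,t_d)$ for algebraically independent functions $t_i$ on whose span $A/H$ acts linearly. Then every form of $H(\overline\Q)$, over every field $K$, is retract rational.

If moreover $H(\overline\Q)$ is simple and $A/H$ has order $2$, the same holds for the forms of $A(\overline\Q)$.
\end{lem}

\begin{proof}
A $K$-form of $H(\overline\Q)$ is a twist ${}_\sigma H$ with $\sigma\in Z^1(K,A)$. Twist an $A$-equivariant dominant map $V\dashrightarrow Y$ by $\sigma$. Since ${}_\sigma V$ is a linear representation of ${}_\sigma H$, the action of ${}_\sigma H$ on ${}_\sigma Y$ is strongly versal. Its quotient is ${}_\sigma(Y/H)$. This is birational to the twist of $\Aff^d$ by a cocycle with values in $\GL_d$, hence is $K$-rational by Hilbert's Theorem~90. Fact~\ref{versal} gives the first assertion.

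The automorphism group of a non-abelian simple group has trivial centre and no outer automorphisms. Also $Y/A$ is rational, being birational to the quotient of $\Aff^d$ by a linear involution. So the first assertion applies with $A$ in place of $H$.
\end{proof}

\subsection{Almost complete stabilisers}
A finite group $H$ is \emph{almost complete} if its centre is trivial and $\Aut(H)\to\Out(H)$ has a homomorphic section. It is \emph{indecomposable} if it is not a direct product of two nontrivial groups. We use the following results of Boughattas and Neftin.

\begin{fact}[{\cite[Lemma~2.4, Propositions~2.5 and~2.6, Corollary~3.5]{BN}}]\label{products}
Let $H_1,\dots,H_s$ be indecomposable almost complete finite groups, and let $P=\prod_iH_i^{t_i}$.
\begin{enumerate}[label=(\roman*)]
\item Every extension of profinite groups with kernel $P$ splits.
\item Suppose that all forms of the $H_i$ over all finite extensions of a field $K$ are retract rational. Then every homogeneous space of $\SL_{n,K}$ with geometric stabiliser $P$ is retract $K$-rational.
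\end{enumerate}
\end{fact}

\section{Forms of \texorpdfstring{$\PSL_2(\F_7)$}{PSL(2,7)}}\label{secklein}

Consider Klein's quartic and its Hessian, normalised as
\[
f=x_1^3x_2+x_2^3x_3+x_3^3x_1,\qquad
h=x_1^5x_3+x_2^5x_1+x_3^5x_2-5x_1^2x_2^2x_3^2 .
\]
In this section $G$ denotes the stabiliser of $f$ in $\SL_{3,\Q}$.

\begin{remi}[Klein, see {\cite[\S1]{Elk}}]\label{klein}
The group $G(\CC)$ is isomorphic to $\PSL_2(\F_7)$. It consists of unitary matrices and contains $\mu_7=\{\operatorname{diag}(\zeta^4,\zeta^2,\zeta):\zeta^7=1\}$. Its even invariant polynomials form a polynomial ring $\CC[f,h,c]$, where $\deg c=14$. The odd ones form the module $J\cdot\CC[f,h,c]$, where $J=\det(\nabla c,\nabla f,\nabla h)$ has degree $21$. The curve $J=0$ is a union of $21$ lines, permuted transitively by $G(\CC)$. Finally, $J^2$ is an irreducible element of $\CC[f,h,c]$ of degree $3$ in $c$.
\end{remi}

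As $f$ is real, $G$ is stable under $\gamma\mapsto{}^t\gamma^{-1}=\overline\gamma$. This automorphism is outer, since the trace $\zeta^4+\zeta^2+\zeta$ is not real. Let $G$ act on $V=\Aff^3\times\Aff^3$ by
\[
\gamma(x,y)=(\gamma x,{}^t\gamma^{-1}y),
\]
and put $\iota(x,y)=(y,x)$. Since $\Out(\PSL_2(\F_7))$ has order $2$, the subgroup $A=G\rtimes\langle\iota\rangle$ of $\GL(V)$ is the automorphism group scheme of $G$. For a function $F$ on $V$, write $F^*=F\circ\iota$.

\begin{thm}\label{kleinthm}
There are algebraically independent functions $\alpha,\beta,\lambda,\alpha^*,\beta^*,\lambda^*$ such that
\[
\Q(V/G)=\Q(\alpha,\beta,\lambda,\alpha^*,\beta^*,\lambda^*).
\]
\end{thm}

We first record what this gives for forms.

\begin{cor}\label{kleincor}
All forms of $\PSL_2(\F_7)$ and of $\PGL_2(\F_7)$ are retract rational. Every form of $\PSL_2(\F_7)$ has a faithful representation of dimension $6$ with rational quotient.
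\end{cor}

\begin{proof}
Apply Lemma~\ref{criterion} with $Y=V$. Its proof shows that ${}_\sigma V/{}_\sigma G$ is rational.
\end{proof}

We now define the generators. We then study them in two charts, which together cover a reducible fibre of a certain fibration into curves. Deforming that fibre will prove the theorem.

\subsection{Six invariants of degree nine}
Let $M(x)$ be one third of the Hessian matrix of $f$. The following polynomials are $G$-invariant, of bidegrees $(1,1)$, $(3,3)$ and $(4,2)$ in $(x,y)$:
\begin{gather*}
u=x_1y_1+x_2y_2+x_3y_3,\qquad m=\tfrac13\,(\nabla f)(x)\cdot(\nabla f)(y),\\
g=-{}^ty\,\adj(M(x))\,y=\sum_{\mathrm{cyclic}}\Bigl((x_2^4-4x_1x_2x_3^2)\,y_1^2+(4x_1^3x_3-2x_2^2x_3^2)\,y_1y_2\Bigr).
\end{gather*}
The gradient in $x$ of an invariant $F$ transforms like $y$. Hence
\[
[F]=\det(\nabla_xu,\nabla_xf,\nabla_xF)=\det(y,\nabla f,\nabla_xF)
\]
is again invariant. Put
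\[
d_1=[h],\qquad d_3=\tfrac14[g],\qquad d_4=[m],\qquad d_5=d_4^*,\qquad d_6=d_3^*,\qquad d_8=d_1^*.
\]
Then $d_j$ has bidegree $(9-j,j)$, and we shall see that it is nonzero. Define
\begin{equation}\label{generators}
\alpha=\frac{d_4d_6}{d_5^2},\quad
\alpha^*=\frac{d_3d_5}{d_4^2},\quad
\beta=\frac{d_1d_5^3}{d_4^4},\quad
\beta^*=\frac{d_8d_4^3}{d_5^4},\quad
\nu=\beta\beta^*=\frac{d_1d_8}{d_4d_5},
\end{equation}
and $\lambda=d_4/u^4$. The functions \eqref{generators} have bidegree $(0,0)$, so they lie in
\[
L=\CC(\PP^2\times\PP^2)^{G(\CC)}.
\]

From now on we work over $\CC$. Let $D$ and $D^*$ be the zero loci of $d_1$ and $d_8$ in $\PP^2\times\PP^2$. Where $J(x)\neq0$, the locus $D$ is the $\PP^1$-bundle given by $y\in\langle\nabla f,\nabla h\rangle$. No component of $D$ lies in $J(x)=0$, for then $J$ would divide $d_1$, which has degree $8<21$ in $x$. So $D$ and $D^*$ are irreducible. We use the same letters for the divisorial valuations they define on $L$.

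\subsection{A chart at a fixed point of order seven}
Put $x=(1,p,s)$ and $y=(q,1,r)$, and give $s,r,p,q$ the weights $1,2,3,3$. A generator of $\mu_7$ acts on these coordinates with exactly these weights. So in a bihomogeneous invariant $F$, the weights of all monomials are congruent modulo $7$. Let $\ini(F)$ denote the part of $F$ of lowest weight.

\begin{lem}\label{initial}
Set $a=q-3p-5rs+14s^3$, $b=p-5q-3rs$ and $e=r-3s^2$. Then
\begin{align*}
\ini(d_1)&=a, & \ini(d_4)&=2sa-3e^2, & \ini(d_3)&=\tfrac17a(2a-b)+2sae-e^3,\\
\ini(d_8)&=b, & \ini(d_5)&=e, & \ini(d_6)&=-1.
\end{align*}
\end{lem}

\begin{proof}
From the definitions, $u=p+q+rs$ and
\begin{gather*}
\ini(f)=p+s^3,\quad \ini(f^*)=r,\quad \ini(h)=s,\quad \ini(h^*)=q,\quad \ini(m)=\ini(m^*)=r+s^2,\\
\ini(g)=g_0:=(r-s^2)^2+4s(q-p),\qquad \ini(g^*)=1.
\end{gather*}
If $F$ has degree $i$ in $x$, Euler's identity gives
\[
[F]=\begin{vmatrix}u&u_p&u_s\\4f&f_p&f_s\\iF&F_p&F_s\end{vmatrix},\qquad
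[F]^*=\begin{vmatrix}u_q&u&u_r\\f^*_q&4f^*&f^*_r\\F^*_q&iF^*&F^*_r\end{vmatrix}.
\]
To find the initial form of either determinant, we may replace the three functions in it by their initial forms, provided the result is nonzero.

In the second determinant, the first two rows become $(1,u,s)$ and $(0,4r,1)$. For $F=h$, $m$, $g/4$, the third row becomes $(1,6q,0)$, $(0,3r+3s^2,1)$, $(0,1,0)$ respectively. The determinants are $b$, $e$ and $-1$.

In the first determinant, the first two rows become $(u,1,r)$ and $(4p+4s^3,1,3s^2)$. For $F=h$ the third row is $(6s,0,1)$, which gives $a$. For $F=m$ it is $(3r+3s^2,0,2s)$, which gives
\[
2s(q-3p)+8rs^2+s^4-3r^2=2sa-3e^2.
\]
For $F=g/4$ it is $(g_0,-s,w-3s^3)$, where $w=q-p-rs+4s^3=\frac17(2a-b)$. This gives
\[
w(u-4p-4s^3)-e(4sp+4s^4+g_0)=w(a+6es)-e(e^2+6sw-2sa)=wa+2sae-e^3.\qedhere
\]
\end{proof}

\begin{lem}\label{chartone}
There is a smooth variety $U$, whose function field is a finite extension of $L$, on which $(\alpha,\alpha^*,\nu,1/\beta)$ defines an étale morphism to $\Aff^4$, and such that:
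\begin{enumerate}[label=(\roman*)]
\item the divisor $1/\beta=0$ is irreducible, with function field $\CC(\alpha,\alpha^*,\nu)$;
\item the divisor $\nu=0$ meets it, and each component of $\nu=0$ lies over $D^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace $(r,p,q)$ by $(s^2r,s^3p,s^3q)$ and put $t=s^7$. In this proof $a,b,e$ denote the values at $s=1$ of the forms in Lemma~\ref{initial}. They are affine coordinates on the $(p,q,r)$-space. The field $\CC(t,a,b,e)$ is the fixed field of $\mu_7$ in $\CC(\PP^2\times\PP^2)$, so it is a finite extension of $L$.

We have $d_j=s^{w_j}\widetilde d_j$, where
\[
(w_1,w_3,w_4,w_5,w_6,w_8)=(3,6,4,2,0,3)
\]
and $\widetilde d_j\in\CC[t,a,b,e]$ reduces modulo $t$ to $\ini(d_j)|_{s=1}$. On the open set $U_0\subset\Aff^4$ where $\widetilde d_1\widetilde d_4\widetilde d_5\neq0$, the functions $\alpha,\alpha^*,\nu$ are therefore regular, and $1/\beta$ is $t$ times a unit. Along $t=0$, Lemma~\ref{initial} gives
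\[
\alpha=3-\frac{2a}{e^2},\qquad
\alpha\nu=-\frac{ab}{e^3},\qquad
\alpha^2\alpha^*=\frac{(3-\alpha)^2}{14}\,e+\frac{\alpha\nu}{7}+2-\alpha .
\]
The function $3-\alpha$ is a unit on $U_0\cap\{t=0\}$. The third equation thus recovers $e$ from $(\alpha,\alpha^*,\nu)$, then the first recovers $a$ and the second recovers $b$. Hence $(\alpha,\alpha^*,\nu)$ is an open immersion of $U_0\cap\{t=0\}$ into $\Aff^3$. It follows that $(\alpha,\alpha^*,\nu,1/\beta)$ is étale on a neighbourhood $U\subset U_0$ of this divisor, and that (i) holds.

On $U$, the divisor $\nu=0$ is $\widetilde d_8=0$. It meets $t=0$ along $b=0$. No component of it is contained in $t=0$, so each one comes from the locus $d_8=0$ in $\PP^2\times\PP^2$. This proves (ii).
\end{proof}

In particular $\alpha,\alpha^*,\beta,\beta^*$ are algebraically independent. Also, $d_4d_5$ does not vanish identically on $D^*$, and $\alpha,\alpha^*,\beta$ restrict to algebraically independent functions on $D^*$. Applying $\iota$, we obtain:
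\begin{equation}\label{independent}
d_4d_5|_D\neq0,\quad\text{and}\quad \alpha|_D,\ \alpha^*|_D,\ \beta^*|_D\ \text{are algebraically independent.}
\end{equation}

\subsection{A chart along \texorpdfstring{$D$}{D}}
Consider the map
\[
\{x\in\Aff^3:J(x)\neq0\}\times\Aff^1\longrightarrow\PP^2\times\PP^2,\qquad
(x,z)\longmapsto\bigl([x],[\nabla f+\nabla h+z\nabla c]\bigr).
\]
It is $G$-equivariant for the trivial action on $z$. The three gradients form a basis, and $\nabla f,\nabla h$ have degrees $3$ and $5$. So the nonempty fibres of this map are the pairs $\{(\pm x,z)\}$. By Reminder~\ref{klein} we get an identification
\[
L=\CC(f,h,c,z),
\]
under which $D$ is the divisor $z=0$ of $\Aff^4=\Spec\CC[f,h,c,z]$.

\begin{lem}\label{charttwo}
The functions $\alpha|_D$ and $\alpha^*|_D$ lie in $\CC(f,h)$. Moreover, there are a nonzero $\rho\in\CC[f,h]$ and an open set $U'\subset\Aff^4$ with $U'\cap D=\{z=0,\ \rho\neq0\}$ such that:
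\begin{enumerate}[label=(\roman*)]
\item $(\alpha,\alpha^*,\beta,\beta^*)$ defines an étale morphism $U'\to\Aff^4$;
\item the zero divisors of $\beta$ and $\beta^*$ on $U'$ are $D$ and $D^*$.
\end{enumerate}
\end{lem}

\begin{proof}
After substituting $y=\nabla f+\nabla h+z\nabla c$, each $d_j$ becomes an invariant polynomial which is odd in $x$. So $d_j=J\delta_j$ with $\delta_j\in\CC[f,h,c,z]$, and $\delta_1=z$. The formulas \eqref{generators} remain valid with $\delta_j$ in place of $d_j$.

At $z=0$, the degree of $\delta_j$ in $x$ is at most
\[
(9-j)+5j-21=4j-12.
\]
Recall that $\deg c=14$. So the restrictions of $\delta_3,\delta_4,\delta_5,\delta_6$ to $D$ do not involve $c$, and $\delta_8|_D$ has degree at most $1$ in $c$. Thus $\alpha|_D,\alpha^*|_D\in\CC(f,h)$ and $\beta^*|_D=\xi c+\eta$ with $\xi,\eta\in\CC(f,h)$. By \eqref{independent}, both $\xi$ and the Jacobian of $(\alpha|_D,\alpha^*|_D)$ with respect to $(f,h)$ are nonzero.

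Since $\beta=z\delta_5^3/\delta_4^4$, the Jacobian matrix of $(\alpha,\alpha^*,\beta^*,\beta)$ with respect to $(f,h,c,z)$ is block triangular along $D$. Its determinant there is a nonzero element of $\CC(f,h)$. Let $\rho$ be the product of its numerator with $\delta_4\delta_5|_D$. Let $U'$ be the set where $\rho\,\delta_4\delta_5\neq0$ and the map is étale. This gives (i), and the statement about $\beta$ in (ii).

The zero divisor of $\beta^*$ on $U'$ is $\delta_8=0$. Now $\delta_8|_D$ has degree exactly $1$ in $c$, while the irreducible polynomial $J^2$ has degree $3$ in $c$. So $J^2$ does not divide $\delta_8$. Away from $J=0$, the equation $\delta_8=0$ is $d_8=0$, which defines $D^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{kleinthm}}
Our functions are defined over $\Q$, so it is enough to prove the theorem over $\CC$. The invariants $\lambda$ and $\lambda^*$ have bidegrees $(1,0)$ and $(0,1)$, hence $\CC(V/G)=L(\lambda,\lambda^*)$. Put $K=\CC(\alpha,\alpha^*)$. It remains to show that the finite extension $L/K(\beta,\beta^*)$ is trivial.

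Let $T\to\Aff^1_K=\Spec K[\nu]$ be the family of projective conics with affine equation $\beta\beta^*=\nu$. It is a smooth $K$-surface, covered by the three affine planes
\[
\Spec K[\beta,\beta^*],\qquad \Spec K[\nu,1/\beta],\qquad \Spec K[\nu,1/\beta^*].
\]
Its fibre $T_0$ over $\nu=0$ consists of the two lines $\beta=0$ and $\beta^*=0$, which meet at a node. Let $\varphi:Z\to T$ be the normalisation of $T$ in $L$. The involution $\iota$ acts compatibly on $K$, $T$ and $Z$. By \eqref{independent}, the centre of $D$ on $Z$ is a complete integral curve $C$ lying over the line $\beta=0$. The centre of $D^*$ is $C^*=\iota(C)$.

\smallskip
\textit{Step 1: $\varphi$ is étale along $C\cup C^*$.}
For a variety mapping to the $(\alpha,\alpha^*)$-plane, a subscript $K$ denotes its generic fibre. The smooth surface $U'_K$ has function field $L$ and is étale over $T$. By Zariski's main theorem it is an open subset of $Z$. By Lemma~\ref{charttwo}, $C\cap U'_K$ is the whole affine line $\Spec\CC(f,h)[c]$. So $C$ has exactly one further point $P$.

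Let $U^*$ be the chart obtained by applying $\iota$ to Lemma~\ref{chartone}. As $U^*_K$ is normal and its function field contains $L$, the étale morphism $U^*_K\to T$ factors through $Z$. By Lemma~\ref{chartone}(ii), the curve $\nu=0$ of $U^*_K$ is sent into $C$ and contains a point $P'$ with $\beta^*=\infty$. Since $\beta^*$ is regular on $U'_K$, the image of $P'$ is $P$. Consider the maps of strict henselisations
\[
\mathcal O^{\mathrm{sh}}_{T,\varphi(P)}\longrightarrow\mathcal O^{\mathrm{sh}}_{Z,P}\longrightarrow\mathcal O^{\mathrm{sh}}_{U^*_K,P'}.
\]
The composite is an isomorphism, so the second map is surjective. It is a map between normal local domains of dimension $2$, so it is an isomorphism. Therefore $\varphi$ is étale at $P$, hence along $C$, and by symmetry along $C^*$.

\smallskip
\textit{Step 2: $C\cup C^*$ is open and closed in $Z_0=\varphi^{-1}(T_0)$.}
By Lemma~\ref{charttwo}(ii), $Z_0\cap U'_K$ is contained in $C\cup C^*$. At $P$ the curve $Z_0$ is smooth, because $T_0$ is smooth at $\varphi(P)$ and $\varphi$ is étale at $P$. So $Z_0$ coincides with $C$ near $P$. Thus $C\cup C^*$ contains a neighbourhood of $C$ in $Z_0$, and by symmetry a neighbourhood of $C^*$.

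\smallskip
\textit{Step 3: $\varphi$ has degree one.}
Let $R=K[[\nu]]$ and let $\Omega$ be an algebraic closure of its fraction field. The scheme $Z_R$ is proper over the complete local ring $R$. So the open and closed subset $C\cup C^*$ of its special fibre lifts to an open and closed subscheme $Z^\circ\subset Z_R$. The non-étale locus of $Z^\circ\to T_R$ is proper over $R$ and misses the special fibre by Step~1, so it is empty. Hence $Z^\circ_\Omega$ is a nonempty finite étale cover of $T_\Omega\simeq\PP^1_\Omega$. Each of its components therefore maps isomorphically onto $T_\Omega$.

On the other hand, the generic fibre of $Z\to\Aff^1_K$ is a smooth integral curve over $K(\nu)$. By Lemma~\ref{chartone}(i) it has a $K(\nu)$-point, so it is geometrically integral. Thus $Z_\Omega=Z^\circ_\Omega$ is connected, and $\deg\varphi=1$. \qed

\section{Forms of alternating groups and of subgroups of Weyl groups}\label{secweyl}

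The remaining members of $\LL$ are covered by the following proposition. Together with Corollary~\ref{kleincor}, it proves Theorem~\ref{forms}.

\begin{prop}\label{others}
All forms of the following groups are retract rational:
\begin{enumerate}[label=(\roman*)]
\item $\fS_n$ for $n\geq3$, $n\neq6$, and $\Symp_6(\F_2)$;
\item $\fA_n$ for $n\geq5$, $n\neq6$;
\item $\PSp_4(\F_3)$ and $W(E_6)$.
\end{enumerate}
\end{prop}

For (iii), put $W=W(E_6)$ and let $H$ be its subgroup of index $2$. Then $H\simeq\PSp_4(\F_3)$ and $W=\Aut(H)$. Let $Y$ be the moduli space over $\Q$ of marked smooth cubic surfaces. It parametrises ordered sextuples of points of $\PP^2$ in general position, up to projective equivalence. The group $W$ acts faithfully on $Y$ by changing the marking, and $Y/W$ is the coarse moduli space of smooth cubic surfaces \cite[\S9.4]{Dol}. The first lemma is classical (see e.g.\ \cite{CGL}).

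\begin{lem}\label{cuspidal}
The action of $W$ on $Y$ is strongly versal.
\end{lem}

\begin{proof}
For general $t\in\Aff^6$, blow up the six points $(t_i:t_i^3:1)$ of a cuspidal plane cubic. We obtain a marked cubic surface $S_t$ with a cuspidal anticanonical curve $C$. Let $\Lambda\subset\Pic(S_t)$ be the orthogonal complement of the canonical class, which is the root lattice of type $E_6$. Restriction to $C$ defines $\chi_t:\Lambda\to\Pic^0(C)\simeq\mathbf G_a$. In the usual basis $\ell,e_1,\dots,e_6$, it is given by
\[
\chi_t(e_i-e_j)=t_i-t_j,\qquad \chi_t(\ell-e_1-e_2-e_3)=-(t_1+t_2+t_3).
\]
So $t\mapsto\chi_t$ identifies $\Aff^6$ with the representation $\Hom(\Lambda,\mathbf G_a)$ of $W$.

Change the marking by $w\in W$. The new contraction to $\PP^2$ again maps $C$ isomorphically onto a cuspidal cubic. So the new marked surface is $S_{t'}$, with $\chi_{t'}$ proportional to $w\chi_t$. Rescaling $t'$ does not change $S_{t'}$, so $t\mapsto S_t$ is equivariant. It is dominant because a general cubic surface has an irreducible cuspidal plane section, namely the tangent section at a general parabolic point.
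\end{proof}

The link between $H$ and the discriminant in the next lemma appears in work of Elsenhans and Jahnel \cite{EJ}.

\begin{lem}\label{cubic}
One has $\Q(Y/H)=\Q(t_1,t_2,t_3,t_4)$, where $W/H$ fixes $t_1,t_2,t_3$ and sends $t_4$ to $-t_4$.
\end{lem}

\begin{proof}
Let $I_8,I_{16},I_{24},I_{32},I_{40}$ be the Clebsch--Salmon invariants of quaternary cubic forms. The field $\Q(Y/W)$ is freely generated by the four functions $I_{8j}/I_8^j$ with $2\leq j\leq5$, and the discriminant is
\[
\Delta=(I_8^2-64I_{16})^2-2^{11}(8I_{32}+I_8I_{24});
\]
see \cite[\S9.4.5]{Dol} and \cite{Edg}. Put $t_1=I_{16}/I_8^2$, $t_2=I_{24}/I_8^3$ and $t_3=I_{40}/I_8^5$. As $\Delta$ is linear in $I_{32}$, we get $\Q(Y/W)=\Q(t_1,t_2,t_3,\Delta/I_8^4)$.

Let $B\subset\Aff^{20}_\Q$ be the space of smooth cubic forms, that is, the complement of the geometrically irreducible hypersurface $\Delta=0$. The markings form a geometrically connected $W$-torsor over $B$. Its quotient by $H$ is a geometrically connected étale double cover of $B$. Since $\Pic(B)=0$ and the units on $B$ are $\Q^\times\Delta^{\mathbf Z}$, this cover is obtained by adjoining $\sqrt{\kappa\Delta}$ for some $\kappa\in\Q^\times$. Generically it is the pullback of $Y/H\to Y/W$.

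The fibres of $B\to Y/W$ are orbits of the connected group $\GL_4$, so $\Q(Y/W)$ is algebraically closed in $\Q(B)$. Hence $\Q(Y/H)$ is generated over $\Q(Y/W)$ by $t_4=\sqrt{\kappa\Delta}/I_8^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{others}]
In each case we apply Lemma~\ref{criterion}.

(i) These groups have trivial centre and no outer automorphisms, so it suffices to give a strongly versal action with rational quotient. For $\fS_n$, take $\Aff^n$. For $\Symp_6(\F_2)$, use $W(E_7)=\{\pm1\}\times\Symp_6(\F_2)$ and take the projective space of the reflection representation. By Chevalley's theorem the quotient is a weighted projective space over $\Q$.

(ii) Here $\Aut(\fA_n)=\fS_n$, acting on $\Aff^n$. Let $m=\lfloor n/2\rfloor$. By \cite[Propositions~3 and~4]{STZ}, the field $\Q(\Aff^n)^{\fS_n}$ has free generators $c_1,\dots,c_m,b_0,\dots,b_{n-m-1}$, and there is a function $w$, transforming by the sign character, such that $w^2=1+\sum_j4^jc_j$. Hence
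\[
\Q(\Aff^n)^{\fA_n}=\Q(w,c_2,\dots,c_m,b_0,\dots,b_{n-m-1}).
\]
A transposition negates $w$ and fixes the other generators.

(iii) Combine Lemmas~\ref{cuspidal} and~\ref{cubic}.
\end{proof}

\section{Application to Grunwald problems}\label{secappl}

\subsection{Homogeneous spaces with product stabilisers}

\begin{prop}\label{fibres}
Let $X$ be a homogeneous space of $\SL_n$ over a field $K$ of characteristic zero. If its geometric stabiliser is a direct product of members of $\LL$, then $X$ is retract $K$-rational.
\end{prop}

\begin{proof}
Each member of $\LL$ has trivial centre and a unique minimal normal subgroup, so it is indecomposable. Its outer automorphism group is trivial, except for $\fA_n$, $\PSp_4(\F_3)$ and $\PSL_2(\F_7)$. In these cases it has order $2$, and its generator lifts to an involution: a transposition, a reflection and $\iota$ respectively. So all members of $\LL$ are almost complete. Now apply Fact~\ref{products}(ii) and Theorem~\ref{forms}.
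\end{proof}

\subsection{Proof of Theorem~\ref{main}}
A characteristic subgroup of $N(\overline k)$ is Galois stable and normal in $E(\overline k)$. By induction on the length of the series, we may assume that $N(\overline k)$ is a direct product of members of $\LL$.

We use the fibration of \cite[Théorème~1]{Har} and \cite[Theorem~6.1]{BN}. Choose embeddings $E\subset\SL_m$ and $Q\subset\SL_n$, and consider the smooth surjective morphism
\[
\pi:X=(\SL_m\times\SL_n)/E\longrightarrow B=\SL_n/Q .
\]
The projection $X\to\SL_m/E$ is a torsor under $\SL_n$, so $X$ is stably birational to $\SL_m/E$. Every fibre of $\pi$, including the generic one, is a homogeneous space of $\SL_m$ with geometric stabiliser $N(\overline k)$. By Proposition~\ref{fibres}, every fibre is retract rational over its field of definition. In particular, $\pi$ has a section $\tau$ over a dense open subset $B_0\subset B$.

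We first prove (2). If $X$ is retract rational, so is $B$, because of the section $\tau$. The converse is the transitivity of retract rationality \cite{Kan}: if $k(B)$ is retract rational over $k$ and $k(X)$ is retract rational over $k(B)$, then $k(X)$ is retract rational over $k$.

Now let $k$ be a number field. Recall that a morphism of smooth integral varieties pulls back unramified Brauer classes to unramified classes, and hence preserves Brauer--Manin sets.

Assume that $B$ verifies (BM). Let $(x_v)$ lie in the Brauer--Manin set of $X$, and let $S$ be a finite set of places. Then $(\pi(x_v))$ lies in the Brauer--Manin set of $B$, so there is a point $b\in B(k)$ as close as we wish to $\pi(x_v)$ for $v\in S$. By the implicit function theorem, the fibre $X_b$ has $k_v$-points $x'_v$ close to $x_v$ for $v\in S$. Being smooth and retract rational, $X_b$ has a $k$-point close to all the $x'_v$. So $X$ verifies (BM).

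Conversely, assume that $X$ verifies (BM), and let $(b_v)$ lie in the Brauer--Manin set of $B$. As $B$ is unirational, $\Brun(B)$ is finite modulo $\Br(k)$. Evaluation of a Brauer class is locally constant, so after arbitrarily small changes we may assume that all $b_v$ lie in $B_0$. Then $(\tau(b_v))$ lies in the Brauer--Manin set of $X$. It can be approximated by a point $x\in X(k)$, and $\pi(x)$ approximates $(b_v)$.

The same two arguments, with the Brauer conditions omitted, prove the assertion on (WA). \qed

\subsection{Homogeneous spaces with admissible stabilisers}
Finally, Proposition~\ref{fibres} extends to all admissible groups. For stabilisers without abelian composition factors, the existence of a rational point below is due to Lucchini Arteche \cite{LA2}.

\begin{cor}
Over a field $k$ of characteristic zero, every homogeneous space $X$ of $\SL_n$ with admissible geometric stabiliser is retract rational. If $k$ is a number field, $X$ therefore has rational points and satisfies weak approximation.
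\end{cor}

\begin{proof}
The étale fundamental group of $X$ is an extension of the absolute Galois group of $k$ by the geometric stabiliser. This extension splits, by Fact~\ref{products}(i) applied successively to the quotients of the characteristic series, starting from the top. For homogeneous spaces of $\SL_n$ with finite stabiliser, such a splitting implies $X(k)\neq\emptyset$ \cite[Theorem~7.6]{PS}. So $X\simeq\SL_n/E$ with $E(\overline k)$ admissible, and Theorem~\ref{main}(2) applies with $Q=1$.
\end{proof}

\end{document}
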